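\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,framed}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Exact simulation of diffusion exit times at optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the exact generation of the time $\tau$ at which a one-dimensional diffusion with unit diffusion coefficient leaves an interval $[a,b]$, together with its exit location. The known algorithms need a smooth drift, and their cost can be exponential in $M(b-a)$, where $M$ bounds the drift. We present an algorithm which accepts any bounded measurable drift, uses only values of the drift and of its primitive, and has expected cost $O(1+M(b-a))$, however large $\tau$ is. This order is optimal, even for smooth drifts and approximate sampling. When the primitive is not available, we prove that the optimal cost is of order $1+M^2\E[\tau]$, for every drift. The main tools are a Ray--Knight type representation, polar coordinates and a Bernoulli factory.
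\end{abstract}

\section*{Introduction}
The default of a firm, the firing of a neuron and the escape of a particle from a potential well are all modelled by exit times of diffusions. Their laws are rarely explicit, so one would like to sample them, preferably without discretization bias. Let us consider
\begin{equation}\label{eq:sde}
dX_t=\mu(X_t)\,dt+dB_t,\quad X_0=x\in(a,b),\qquad \tau=\inf\{t\ge0:\ X_t\notin(a,b)\},
\end{equation}
and let $V(y)=\int_a^y\mu(z)\,dz$.

Exact simulation of diffusions goes back to Beskos and Roberts \cite{BR}, who combined Girsanov's formula with rejection sampling. Herrmann and Zucca \cite{HZ} carried this idea over to the exit problem. For $\mu\in C^1$, their algorithms (DET) and (GDET) generate $(\tau,X_\tau)$ from values of $V$ and of $\mu^2+\mu'$. The first one requires $0\le\mu^2+\mu'\le2\gamma_+$, and its cost bound contains the factor $\cosh(\sqrt{\gamma_+/2}\,(b-a))$. The second one has no sign condition but advances by bounded time steps, as does the accelerated walk on rectangles of \cite{HZ2}. Their cost is thus at least proportional to $\E[\tau]$, which grows exponentially with the depth of a potential well. For the related problem of sampling a diffusion at given times, drifts with jumps are treated in \cite{EM,PRT,DMR} and multivariate equations in \cite{BZ}. Recently Blanchet, Jin and Liu \cite{BJL} solved that problem for $C^1$ coefficients at a cost linear in the time horizon, and proved this to be optimal. We know of no exact method for exit times whose cost is polynomial in the sizes of the drift and of the interval.

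In this paper $\mu$ is only assumed to be measurable, with a known bound $|\mu|\le M$. We put
\[
\Lambda=M(b-a)
\]
and prove the following three results.
\begin{enumerate}
\item The couple $(\tau,X_\tau)$ can be simulated exactly from values of $\mu$ and $V$, at an expected cost at most $C(1+\Lambda)$, where $C$ is a numerical constant (Theorem \ref{thm:main}).
\item No algorithm achieves a smaller order, even if the drift is smooth, all its derivatives are available, and an error $1/4$ in total variation is allowed (Theorem \ref{thm:lower}).
\item The primitive, which is also an input in \cite{HZ}, cannot be dispensed with. If only $\mu$ can be evaluated, the optimal cost of exact simulation is of order $1+M^2\E[\tau]$ for each drift, and this can be as large as $e^{\Lambda}/2$ up to lower order terms (Theorem \ref{thm:noV}).
\end{enumerate}

Our algorithm never follows the path of $X$. We cut $[a,b]$ into $n=O(1+\Lambda)$ cells, and generate a complex Markov chain $H$ indexed by their endpoints, whose squared modulus plays the role of the local time. Given $H$, the exit time is so concentrated that sampling it would require the drift with exponential precision. We therefore keep only the \emph{direction} of $H$ and integrate out its norm. The exit time then becomes a sum of at most $2n$ independent variables, each of which is a small perturbation of an explicit one. Section \ref{sec:rep} establishes this decomposition. Section \ref{sec:elem} shows that each term can be generated at bounded cost. Section \ref{sec:exit} contains the complete algorithm, the lower bounds and an example.

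As in \cite{Dev,BJL}, we compute with exact real numbers. The \emph{cost} counts arithmetic operations, comparisons, integer parts, elementary functions, memory accesses, uniform random variables and evaluations of $\mu$ or $V$. All preprocessing is included. The letters $c,C$ denote positive numerical constants which may change from line to line.

\section{Decomposition of the exit time}\label{sec:rep}
The process $(X_{\ell^2t}-a)/\ell$ solves \eqref{eq:sde} with drift $\ell\mu(a+\ell\,\cdot)$ and primitive $V(a+\ell\,\cdot)$. In Sections \ref{sec:rep} and \ref{sec:elem} we therefore work in the normalized situation
\begin{equation}\label{eq:norm}
[a,b]=[0,n],\qquad n\ge2,\qquad x\in\{1,\dots,n-1\},\qquad |\mu|\le\eps.
\end{equation}
In these two sections $c$ and $C$ do not depend on $\eps$. The number $\eps\le1/10$ is a numerical constant, small enough for finitely many inequalities of the form $C\eps\le c$ to hold.

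\subsection{The equation in one cell}
Let $u\in\mathbb C$ and $k^2=2u$. We consider the equation $\frac12f''+\mu f'=uf$, that is
\begin{equation}\label{eq:ode}
(e^{2V}f')'=2u\,e^{2V}f.
\end{equation}
The column vector $Y=e^V(f,f')$ solves $Y'=(K+\mu J)Y$, where
\[
K=\begin{pmatrix}0&1\\k^2&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For $1\le j\le n$, the matrix which maps $Y(j-1)$ to $Y(j)$ has determinant $1$. We denote its diagonal entries by $A_j(u)$, $D_j(u)$ and its upper right entry by $S_j(u)$. Solving the system for $u=0$ gives
\[
A_j(0)=\frac1{D_j(0)}=e^{V(j)-V(j-1)},\qquad S_j(0)=v_j\int_{j-1}^je^{-2V},\qquad v_j:=e^{V(j-1)+V(j)}.
\]

\begin{lemma}\label{lem:dyson}
Let $\P(N=l)=2^{-l}$ for $l\ge1$. Let $U_1<\dots<U_N$ be the order statistics of $N$ independent uniform variables on $[0,1]$, with $U_0=0$ and $U_{N+1}=1$. Define
\[
W=\frac{2^N}{N!}\prod_{l=1}^N\mu(j-1+U_l),\qquad L=\sum_{l=0}^N(-1)^{N-l}(U_{l+1}-U_l).
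\]
Then $|W|\le2\eps$, $|L|\le1$, and
\begin{gather*}
A_j=\cosh k+\E[W\cosh kL],\qquad D_j=\cosh k+\E[(-1)^NW\cosh kL],\\
S_j=\frac{\sinh k}{k}+\E\Big[(-1)^NW\,\frac{\sinh kL}{k}\Big].
\end{gather*}
\end{lemma}
\begin{proof}
Iterating the variation of constants formula expresses the matrix as
\[
e^K+\E\big[W\,e^{(1-U_N)K}Je^{(U_N-U_{N-1})K}J\cdots Je^{U_1K}\big].
\]
Since $JK=-KJ$, the matrix product equals $e^{LK}J^N$. The diagonal entries of $e^{LK}$ are $\cosh kL$ and its upper right entry is $k^{-1}\sinh kL$.
\end{proof}

We put $q_j=v_j/S_j$, $\tilde A_j=A_j/A_j(0)$ and $\tilde D_j=D_j/D_j(0)$. If $S_j(u)\ne0$, there is a unique solution of \eqref{eq:ode} with $f(j-1)=z$ and $f(j)=z'$, and it satisfies
\begin{equation}\label{eq:flux}
(e^{2V}f')(j-1)=q_j(z'-\tilde A_jz),\qquad (e^{2V}f')(j)=q_j(\tilde D_jz'-z).
\end{equation}
An integration by parts then gives, for complex $z$ and $z'$,
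\begin{equation}\label{eq:energy}
\cE_j^u(z,z'):=q_j\big\{\tilde A_j|z|^2+\tilde D_j|z'|^2-2\Re(z\overline{z'})\big\}=\int_{j-1}^je^{2V}\big(|f'|^2+2u|f|^2\big).
\end{equation}
In particular $\cE^0_j(z,z')=q_j(0)|z-z'|^2$. We call \emph{configuration} a nonzero vector $h=(h_0,\dots,h_n)\in\mathbb C^{n+1}$ with $h_0=h_n=0$, and we set $\cE^u(h)=\sum_j\cE^u_j(h_{j-1},h_j)$.

\begin{lemma}\label{lem:laplace}
The function $S_j(0)/S_j(u)$ is the Laplace transform of a positive random variable. For every configuration $h$ there is a probability measure $\rho$ on $(0,\infty)$ such that
\[
\frac{\cE^0(h)}{\cE^u(h)}=\int\frac{\nu}{\nu+u}\,\rho(d\nu).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dyson}, $S_j$ is an entire function of $u$ of order at most $1/2$. If $S_j(u)=0$, a nonzero solution of \eqref{eq:ode} vanishes at $j-1$ and $j$. For this solution the integral in \eqref{eq:energy} is zero, so $u<0$. Hadamard's theorem gives $S_j(0)/S_j(u)=\prod_l\nu_l/(\nu_l+u)$ with $\nu_l>0$ and $\sum1/\nu_l<\infty$. This is the transform of a sum of independent exponential variables.

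By \eqref{eq:energy}, $\cE^u(h)$ is holomorphic outside $(-\infty,0)$, is positive on $[0,\infty)$, and has positive imaginary part when $\Im u>0$. Its reciprocal is therefore a Stieltjes function \cite[Chapters 6 and 7]{SSV}, that is, a function of the form $b_1/u+b_2+\int(u+\nu)^{-1}\rho_1(d\nu)$ with $b_1,b_2\ge0$ and $\rho_1$ a positive measure on $(0,\infty)$. Here $b_1=0$ because $\cE^0(h)>0$. Moreover $b_2=0$, because Lemma \ref{lem:dyson} shows that $q_j\to0$ and $q_j\tilde A_j,\,q_j\tilde D_j\to\infty$ as $u\to+\infty$.
\end{proof}

\subsection{A Markov chain in the space variable}
For $u\ge0$ we define positive kernels on $\mathbb C$, writing $d^2z$ for Lebesgue measure:
\begin{align}
Q^u_j(z',dz)&=\frac{q_j}{\pi}\,e^{-\cE^u_j(z,z')}\,d^2z,&&j>x,\label{eq:Q1}\\
Q^u_j(z',dz)&=e^{-\cE^u_j(0,z')}\delta_0(dz)+\frac{2q_j^2}{\pi}\,\frac{(\Im z\overline{z'})^2}{|z|^2}\,e^{-\cE^u_j(z,z')}\,d^2z,&&j\le x.\label{eq:Q2}
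\end{align}
Let us note that $Q_j^u(0,\cdot)=\delta_0$ for $j\le x$.

\begin{lemma}\label{lem:kernel}
Let $\Phi\ge0$, $P=\Phi+q_j\tilde A_j$ and $\Phi'=q_j\tilde D_j-q_j^2/P$. Then
\[
\int e^{-\Phi|z|^2}Q^u_j(z',dz)=e^{-\Phi'|z'|^2}\times\begin{cases}q_j/P&\text{if }j>x,\\1&\text{if }j\le x.\end{cases}
\]
\end{lemma}
\begin{proof}
The first case is a Gaussian integral. In the second case let $R=|z'|$. We use polar coordinates and the expansion $\int_0^{2\pi}\sin^2\theta\,e^{2y\cos\theta}d\theta=\pi\sum_{l\ge0}y^{2l}/(l!\,(l+1)!)$. After factoring out $e^{-q_j\tilde D_jR^2}$, the integral becomes
\[
1+2q_j^2R^2\sum_{l\ge0}\frac{(q_jR)^{2l}}{l!\,(l+1)!}\int_0^\infty r^{2l+1}e^{-Pr^2}dr=1+\sum_{l\ge0}\frac{(q_j^2R^2/P)^{l+1}}{(l+1)!}=e^{q_j^2R^2/P}.\qedhere
\]
\end{proof}

Taking $u=\Phi=0$, we see that the $Q_j^0$ are Markov kernels. We denote by $H$ the chain defined by
\[
H_n=0,\qquad H_{j-1}\sim Q^0_j(H_j,\cdot),\quad j=n,\dots,1.
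\]
This chain is suggested by the Ray--Knight theorem \cite[Chapter XI]{RY}. In natural scale, $|H_j|^2$ evolves as a squared Bessel process, of dimension $2$ to the right of $x$ and of dimension $0$ to its left. The form of \eqref{eq:Q2} comes from the duality between dimensions $0$ and $4$ \cite{PY}, and Gaussian representations of sojourn times appear in \cite{Kent}. Our proofs do not rely on these results.

\subsection{Integration of the radial part}
On the event $\{H_0=0\}$, let $m=\max\{j<x:\ H_j=0\}$. Let $\cJ$ be the list which contains each of the indices $x+1,\dots,n$ once, and each of the indices $m+2,\dots,x$ twice. Its length is $d=n+x-2m-2\le2n$.

\begin{prop}\label{prop:rep}
For every $u\ge0$,
\[
\E\big[e^{-u\tau}1_{\{X_\tau=n\}}\big]=\E\Big[1_{\{H_0=0\}}\prod_{j\in\cJ}\frac{S_j(0)\,\cE^0(H)}{S_j(u)\,\cE^u(H)}\Big].
\]
\end{prop}
\begin{proof}
\emph{Step 1. An integral over configurations.} Let $\psi$ solve \eqref{eq:ode} with $\psi(0)=0$ and $\psi(n)=1$. It is increasing and $\psi'$ is Lipschitz, so It\^o's formula identifies the left-hand side with $\psi(x)$. Put $\Phi_j=(e^{2V}\psi')(j)/\psi(j)>0$ for $j\ge1$. By \eqref{eq:flux}, $\Phi_1=q_1\tilde D_1$ and, for $j\ge2$,
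\[
\frac{\psi(j-1)}{\psi(j)}=\frac{q_j}{\Phi_{j-1}+q_j\tilde A_j},\qquad\Phi_j=q_j\tilde D_j-\frac{q_j^2}{\Phi_{j-1}+q_j\tilde A_j}.
\]
Since $Q_1^u(h_1,\{0\})=e^{-\Phi_1|h_1|^2}$, successive applications of Lemma \ref{lem:kernel} give
\begin{equation}\label{eq:chain}
\int Q^u_n(0,dh_{n-1})\cdots Q^u_2(h_2,dh_1)\,Q^u_1(h_1,\{0\})=\prod_{j=x+1}^n\frac{\psi(j-1)}{\psi(j)}=\psi(x).
\end{equation}

\emph{Step 2. Polar coordinates.} We split \eqref{eq:chain} according to the value of $m$. By \eqref{eq:Q1} and \eqref{eq:Q2}, the corresponding part is
\[
\prod_{j\in\cJ}q_j(u)\int e^{-\cE^u(h)}\,\Pi_m(dh),\qquad
\Pi_m(dh)=\frac{2^{x-m-1}}{\pi^{n-m-1}}\prod_{j=m+2}^x\frac{(\Im h_{j-1}\overline{h_j})^2}{|h_{j-1}|^2}\prod_{j=m+1}^{n-1}d^2h_j,
\]
where $h_0=\dots=h_m=h_n=0$. The measure $\Pi_m$ does not depend on $u$, and it is homogeneous of degree $2(x-m-1)+2(n-m-1)=2d$. In polar coordinates $h=r\theta$ it thus reads $r^{2d-1}dr\,\varsigma(d\theta)$. Since $\cE^u(r\theta)=r^2\cE^u(\theta)$,
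\[
\int e^{-\cE^u}d\Pi_m=\frac{\Gamma(d)}2\int\frac{\varsigma(d\theta)}{\cE^u(\theta)^d}=\int\Big(\frac{\cE^0}{\cE^u}\Big)^de^{-\cE^0}d\Pi_m.
\]
Now $\prod_{j\in\cJ}q_j(0)\,e^{-\cE^0}\Pi_m$ is the law of $H$ restricted to the event that $H_0=0$ and $m$ takes the given value. As $q_j(u)/q_j(0)=S_j(0)/S_j(u)$ and $\cJ$ has $d$ elements, summing over $m$ ends the proof.
\end{proof}

\section{Simulation of the elementary variables}\label{sec:elem}
By Lemma \ref{lem:laplace}, each factor in Proposition \ref{prop:rep} is the Laplace transform of a probability distribution. We now have to generate $H$ and then these distributions, although $q_j$ and $\cE^u$ cannot be computed exactly.

\subsection{Bounded unbiased estimators and generation of the chain}\label{sub:est}
We say that $z\in\mathbb C$ is \emph{$\eta$-estimable} if we can generate, at expected cost at most $C$, a random variable $Z$ with $\E[Z]=z$ and $|Z-1|\le\eta$. This implies $|z-1|\le\eta$. For $\eta\le1/2$, the following rules hold; all the estimators involved are independent.
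\begin{itemize}
\item The product of two $\eta$-estimable numbers is $3\eta$-estimable.
\item The inverse of an $\eta$-estimable number is $2\eta$-estimable. It suffices to return $1+2^N\prod_{l=1}^N(1-Z_l)$, with $N$ as in Lemma \ref{lem:dyson}.
\item Let the $z_l$ be $\eta$-estimable, and let $\sum\gamma_l=1$ and $\sum|\gamma_l|=G$. If an index $I$ with law $|\gamma_l|/G$ can be drawn at bounded cost, then $\sum\gamma_lz_l$ is $G\eta$-estimable. It suffices to return $1+G(Z_I-1)\gamma_I/|\gamma_I|$.
\end{itemize}

By Lemma \ref{lem:dyson}, $A_j(0)$, $D_j(0)$ and $S_j(0)$ are $2\eps$-estimable. Hence $1/S_j(0)$ is $4\eps$-estimable, by a real variable $Z$. Let us keep each point of a Poisson process of rate $2v_j$ with probability $Z/2$, using a new copy of $Z$ each time. The first point kept is exponential with rate $q_j(0)$, and its expected cost is bounded.

\begin{framed}
\centerline{GENERATION OF THE CHAIN (CHAIN)}\medskip\noindent
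{\bf Initialization.} $H_n=0$. {\bf For} $j=n,\dots,1$ {\bf do:}\\[4pt]
{\bf Case $j>x$.} Generate $\varrho^2$ exponential with rate $q_j(0)$ and $\phi$ uniform on $[0,2\pi]$. Set $H_{j-1}=H_j+\varrho e^{i\phi}$.\\[4pt]
{\bf Case $j\le x$.} Let $R=|H_j|$ and let $\varrho^2$ be the sum of two independent exponential variables with rate $q_j(0)$. With probability $1-\min(1,R^2/\varrho^2)$, set $H_{j-1}=0$. Otherwise generate uniform angles $\phi$, accepting each with probability
\[
\max(R,\varrho)^2\sin^2\phi\,/\,|R+\varrho e^{i\phi}|^2,
\]
and use the first accepted one to set $H_{j-1}=(R+\varrho e^{i\phi})H_j/R$.\\[4pt]
{\bf Outcome:} the vector $H$.
\end{framed}

\begin{prop}\label{prop:chain}
Algorithm (CHAIN) generates $H$ at expected cost at most $Cn$.
\end{prop}
\begin{proof}
The case $j>x$ is clear. For $j\le x$ and $R>0$, we have $|R+\varrho e^{i\phi}|\ge\max(R,\varrho)|\sin\phi|$ and
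\[
\int_0^{2\pi}\frac{\sin^2\phi\,d\phi}{|R+\varrho e^{i\phi}|^2}=\frac{\pi}{\max(R,\varrho)^2}.
\]
So the acceptance probability is at most $1$ and has mean $1/2$. On $\{H_{j-1}\ne0\}$, the couple $(\varrho,\phi)$ has density
\[
2q_j(0)^2\varrho^3e^{-q_j(0)\varrho^2}\cdot\frac{R^2\sin^2\phi}{\pi|R+\varrho e^{i\phi}|^2}.
\]
This is the absolutely continuous part of \eqref{eq:Q2} for $u=0$, in polar coordinates centred at $H_j$. Both laws put their remaining mass at $0$.
\end{proof}

\subsection{Comparison with an explicit Laplace transform}
Let us fix a configuration $h$ and define
\begin{equation}\label{eq:ab}
\alpha=\sum_{j=1}^nv_j\big(|h_{j-1}|^2+|h_j|^2\big),\qquad\beta=\sum_{j=1}^nv_j|h_j-h_{j-1}|^2.
\end{equation}
Since $0<\beta\le2\alpha$, there is $\vartheta\in(0,\pi]$ with $\cos\vartheta=1-\beta/\alpha$. We put $\lambda=\vartheta^2/2$ and $\omega=\sqrt{0.9}\,\vartheta$. We also build, at cost $O(n)$, alias tables \cite[Section III.4]{Dev}, which allow us to select in constant time a term of either sum in \eqref{eq:ab} with probability proportional to its size.

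For a given index $j$, the target distribution has Laplace transform $F(u)/F(0)$, where
\[
F(u)=\frac{\alpha}{S_j(u)\,\cE^u(h)}.\qquad\text{We compare $F$ with}\quad F_0(u)=\frac1{\cosh k-\cos\vartheta}
\]
on the convex set $\Omega=\{k=\xi+i\zeta:\ \xi\ge0,\ 0\le\zeta\le\omega+\sqrt3\,\xi\}$. Removable singularities at $k=0$ are filled in by continuity.

\begin{lemma}\label{lem:ratio}
Let $k\in\Omega$. Then
\begin{equation}\label{eq:F0}
|F_0|\le\frac{Ce^{-\Re k}}{\min(1,|k|+\vartheta)^2},
\end{equation}
and the numbers $F/F_0$ and
$\displaystyle\Theta:=\frac{\cE^u(h)\,\sinh k}{\alpha\,k\,(\cosh k-\cos\vartheta)}$
are $C\eps$-estimable.
\end{lemma}
\begin{proof}
\emph{Step 1. Elementary inequalities.} If $y\ge\vartheta$, the distance from $iy$ to $\Omega$ is at least $(y-\omega)/2\ge y/40$. If $y\le0$, then $|k-iy|\ge\max(|k|,|y|)$. Consequently
\[
|k-iy|\ge c(|k|+|y|)\qquad\text{for }k\in\Omega\text{ and }y\in\mathbb R\setminus(0,\vartheta).
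\]
This applies to all the zeros of $\sinh k$, of $\sinh(k/2)$ and of $\sinh\frac{k\pm i\vartheta}2$, and in the last case $|y|\ge\vartheta$. Moreover $|\sinh z|$ lies between two constant multiples of $e^{|\Re z|}\min(1,\operatorname{dist}(z,i\pi\mathbb Z))$. The factorizations
\[
\cosh k-1=2\sinh^2\frac k2,\qquad\cosh k-\cos\vartheta=2\sinh\frac{k+i\vartheta}2\,\sinh\frac{k-i\vartheta}2
\]
now give \eqref{eq:F0} and, for $|L|\le1$,
\begin{gather}
|\sinh kL|\le C|\sinh k|,\qquad|\cosh kL-1|\le C|\cosh k-1|,\label{eq:el1}\\
1-\cos\vartheta+|\cosh k-1|\le C|\cosh k-\cos\vartheta|.\label{eq:el2}
\end{gather}

\emph{Step 2. The estimators.} For $1\le l\le n$, Lemma \ref{lem:dyson} applied to the cell $l$ gives
\begin{align*}
s_l&:=\frac{kS_l}{\sinh k}=1+\E\Big[(-1)^NW\frac{\sinh kL}{\sinh k}\Big],\\
s_l^-&:=\frac{\tilde A_l-1}{\cosh k-1}=\frac1{A_l(0)}\Big(1+\E\Big[W\frac{\cosh kL-1}{\cosh k-1}\Big]\Big),
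\end{align*}
and a similar formula for $s_l^+:=(\tilde D_l-1)/(\cosh k-1)$. By \eqref{eq:el1}, these three numbers are $C\eps$-estimable. In particular $S_l\ne0$ on $\Omega$. By \eqref{eq:energy},
\begin{equation}\label{eq:Theta}
\Theta=\frac{F_0}{\alpha}\sum_{l=1}^n\frac{v_l}{s_l}\Big\{|h_l-h_{l-1}|^2+(\cosh k-1)\big(s_l^-|h_{l-1}|^2+s_l^+|h_l|^2\big)\Big\}.
\end{equation}
This is a linear combination of the $C\eps$-estimable numbers $1/s_l$ and $s_l^\pm/s_l$. The coefficients add up to $1$, and by \eqref{eq:el2} their moduli add up to at most $C$. To draw an index, we choose one of the two alias tables with probabilities proportional to $\beta$ and $\alpha|\cosh k-1|$, and then sample from it. Hence $\Theta$ is $C\eps$-estimable, and so is $F/F_0=1/(s_j\Theta)$.
\end{proof}

\subsection{Bounds on the density}
By Lemma \ref{lem:ratio}, $F$ is integrable on the line $\Re u=1$. It is therefore the Laplace transform of a continuous function $p\ge0$, which is proportional to the target density. Let us introduce
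\[
w(t)=\begin{cases}t^{-3/2}e^{-1/(2t)}&\text{if }t\le1/2,\\e^{-0.9\lambda t}&\text{if }t>1/2,\end{cases}
\qquad
\kappa(t)=\begin{cases}1&\text{if }t\le1/2,\\e^{-0.85\lambda t}&\text{if }t>1/2.\end{cases}
\]

\begin{prop}\label{prop:density}
There are numerical constants $0<c_1<C_1$ such that, for every $t>0$:
\begin{enumerate}
\item[(i)] one can generate, at expected cost at most $C$, a real variable $\hat p(t)$ with $\E[\hat p(t)]=p(t)$ and $|\hat p(t)|\le C_1w(t)$;
\item[(ii)] $p(t)\ge c_1\kappa(t)w(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1. A contour integral.} Put $k_t=1/t$ for $t\le1/2$, and $k_t=\sqrt{1/t-\omega^2}\in\mathbb R_+\cup i[0,\omega]$ for $t>1/2$. The ray $k=k_t+re^{i\pi/3}$, $r\ge0$, lies in $\Omega$. We claim that
\begin{equation}\label{eq:contour}
p(t)=\frac1\pi\Im\int_0^\infty g_t(r)\,\frac{F}{F_0}\,dr,\qquad g_t(r)=e^{i\pi/3}\,k\,e^{k^2t/2}F_0,
\end{equation}
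where $F$ and $F_0$ are evaluated along this ray. Indeed, Laplace inversion gives $p(t)=\pi^{-1}\Im\int_1^{1+i\infty}e^{ut}F\,du$. In the variable $k$, this path lies in $\Omega$, where $F$ is holomorphic. Between this path and the ray, $\Re k^2$ is bounded above and $F$ decays exponentially, so Cauchy's theorem applies. The two starting points are joined by a path along which $u$ is real, and this path does not contribute to the imaginary part.

\emph{Step 2. Proof of (i).} Let us check that
\begin{equation}\label{eq:gt}
|g_t(r)|\le C\,w(t)\sqrt t\,e^{-tr^2/8}.
\end{equation}
If $t\le1/2$, then $2\le|k|\le t^{-1}(1+r\sqrt t)$ and $\Re(k^2t/2-k)=-1/(2t)-tr^2/4$, so \eqref{eq:gt} follows from \eqref{eq:F0}. If $t>1/2$, then
\[
\Re k^2\le1/t-\omega^2+r/\sqrt t-r^2/2,\qquad\text{so that}\qquad|e^{k^2t/2}|\le Cw(t)e^{-tr^2/8}.
\]
Moreover $(|k|+\vartheta)^2\ge|k_t|^2+\omega^2\ge1/t$ and $|k|\le\pi+2\Re k$. Thus \eqref{eq:F0} gives $|kF_0|\le C\sqrt t$, and \eqref{eq:gt} follows again.

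Now draw $r=2|G|/\sqrt t$, with $G$ standard Gaussian. Its density is $\sqrt{t/(2\pi)}\,e^{-tr^2/8}$. Draw the estimator $Z$ of $F/F_0$ at the corresponding point $k$, and set
\[
\hat p(t)=\sqrt{2/(\pi t)}\;e^{tr^2/8}\,\Im\big(g_t(r)Z\big).
\]
Then (i) follows from \eqref{eq:contour} and \eqref{eq:gt}.

\emph{Step 3. Proof of (ii) for $t\le1/2$.} Let $p_0$ be the inverse Laplace transform of $F_0$. Formula \eqref{eq:contour} holds for $p_0$, with $1$ in place of $F/F_0$, so $|p-p_0|\le C\eps w$. We have $F_0=2\sum_{l\ge1}\frac{\sin l\vartheta}{\sin\vartheta}e^{-lk}$, where the ratios are bounded by $l$ (and are defined by continuity at $\vartheta=\pi$). Since $e^{-lk}$ is the transform of $l(2\pi t^3)^{-1/2}e^{-l^2/(2t)}$, we get for $t\le1/2$
\[
p_0(t)\ge\sqrt{\frac2\pi}\;w(t)\Big(1-\sum_{l\ge2}l^2e^{-(l^2-1)}\Big)\ge\frac{w(t)}2.
\]
Hence $p(t)\ge w(t)/4$.

\emph{Step 4. Proof of (ii) for $t>1/2$.} By Lemma \ref{lem:laplace}, $p/F(0)$ is the density of an independent sum $T'+T''$. Here $T'$ has transform $S_j(0)/S_j(u)$, and $T''$ has the decreasing density $p_2(t)=\int\nu e^{-\nu t}\rho(d\nu)$. By Lemma \ref{lem:dyson},
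\[
\E[T']=S_j'(0)/S_j(0)\le1/3+C\eps\le3/8.
\]
Markov's inequality gives $\P(T'\le1/2)\ge1/4$, whence
\begin{equation}\label{eq:pp2}
p(t)\ge\tfrac14F(0)\,p_2(t),\qquad\text{with}\qquad F(0)\ge\frac{c}{1-\cos\vartheta}\ge\frac c\lambda.
\end{equation}

By Lemma \ref{lem:ratio} and conjugation, $|\Theta-1|\le C\eps$ on the disc $|u|\le0.9\lambda$. This has two consequences. First, $1/\cE^u(h)$ is holomorphic in that disc, so $\rho$ does not charge $(0,0.9\lambda)$. Second, Cauchy's inequality gives $|\Theta'(0)|\le C\eps/\lambda$. Since $\E[T'']$ is the derivative of $\log\cE^u(h)$ at $u=0$, we obtain, with $y=\vartheta/2$,
\[
\lambda\E[T'']\ge\frac{\lambda}{1-\cos\vartheta}-\frac\lambda3-C\eps=\frac{y^2}{\sin^2y}-\frac{2y^2}3-C\eps.
\]
The Taylor coefficients of $y^2/\sin^2y=1+y^2/3+y^4/15+\cdots$ are nonnegative, and $1-y^2/3+y^4/15\ge7/12$. Thus $\lambda\E[T'']\ge7/12-C\eps\ge4/7$.

Finally, the probability measure $\rho(d\nu)/(\nu\E[T''])$ has mean $1/\E[T'']$. By Jensen's inequality,
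\[
p_2(t)\ge(0.9\lambda)^2\int e^{-\nu t}\,\frac{\rho(d\nu)}\nu\ge(0.9\lambda)^2\,\E[T'']\,e^{-t/\E[T'']}\ge c\lambda e^{-1.75\lambda t}.
\]
Together with \eqref{eq:pp2}, this proves (ii).
\end{proof}

\subsection{Algorithm and efficiency}
The estimator $\hat p$ may be negative, so it cannot serve directly as an acceptance probability. As in \cite{BZ}, we use the linear Bernoulli factory of Huber \cite[Theorem 1]{Hub}, whose statement for the factor $2$ is the following. \emph{Given $\delta\in(0,1)$ and independent coins with unknown parameter $\pi_0\le(1-\delta)/2$, one can generate a coin with parameter $2\pi_0$, using on average at most $19/\delta$ coins.} The algorithm of \cite{Hub} performs a bounded number of operations per coin.

\begin{framed}
\centerline{GENERATION OF ONE TERM (TERM)}\medskip\noindent
{\bf Input:} an index $j$, and a configuration $h$ with its tables.\\[4pt]
{\bf Step 1.} Generate $t$ with density proportional to $w$.\\[4pt]
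{\bf Step 2.} Run the factory with $\delta=c_1\kappa(t)/C_1$. Each input coin is obtained by generating a new $\hat p(t)$ and returning $1$ with probability $\frac12\big(1-\hat p(t)/(C_1w(t))\big)$.\\[4pt]
{\bf Step 3.} If the factory returns $1$, go to Step 1.\\[4pt]
{\bf Outcome:} the time $t$.
\end{framed}

The proposal of Step 1 has the same shape as the one used for Brownian exit times in \cite{HZ}. It is a mixture of $1/G^2$ conditioned on $1/G^2\le1/2$ and of a shifted exponential variable.

\begin{prop}\label{prop:term}
The outcome of (TERM) has Laplace transform $\dfrac{S_j(0)\,\cE^0(h)}{S_j(u)\,\cE^u(h)}$, and its expected cost is at most $C$, uniformly in $n$, $j$, $h$ and $\mu$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:density}, the input coins have parameter $\frac12(1-p(t)/(C_1w(t)))\le(1-\delta)/2$. So $t$ is accepted with probability $p(t)/(C_1w(t))$, and the outcome has density $p/F(0)$. Since $\lambda\le\pi^2/2$, we have $c/\lambda\le\int w\le C/\lambda$. By \eqref{eq:pp2}, a trial succeeds with probability $F(0)/(C_1\int w)\ge c$. The expected cost of one trial is at most
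\[
C\lambda\int_0^\infty\frac{w(t)}{\kappa(t)}\,dt\le C\lambda\Big(C+\int_0^\infty e^{-0.05\lambda t}dt\Big)\le C.
\]
Wald's identity concludes the proof.
\end{proof}

\section{First exit time of the diffusion}\label{sec:exit}
From now on $\eps$ is fixed, and the constants may depend on it.

\subsection{The linear exit time algorithm (LET)}
We begin with the situation \eqref{eq:norm}. By its \emph{mirror image} we mean the same problem for $n-X$, whose drift is $-\mu(n-\cdot)$, with primitive $V(n-\cdot)$ and starting point $n-x$.

\begin{framed}
\centerline{EXIT TIME FROM A GRID POINT (GRID)}\medskip\noindent
{\bf Step 1.} Evaluate $V(0),\dots,V(n)$ and generate $H$ by (CHAIN).\\[4pt]
{\bf Step 2.} If $H_0=0$, set $Z=n$. Otherwise set $Z=0$, pass to the mirror image, and repeat (CHAIN) until $H_0=0$.\\[4pt]
{\bf Step 3.} Compute $\cJ$, $\vartheta$ and the tables of $H$. For each entry $j$ of $\cJ$ make an independent call to (TERM), and let $T$ be the sum of the outcomes.\\[4pt]
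{\bf Outcome:} the couple $(T,Z)$.
\end{framed}

An arbitrary starting point is first brought to the grid through symmetric intervals, a device used for Brownian motion in \cite{HZ}.

\begin{framed}
\centerline{LINEAR EXIT TIME (LET)}\medskip\noindent
{\bf Initialization.} Set $n=\max(2,\lceil\Lambda/\eps\rceil)$ and rescale $[a,b]$ to $[0,n]$. Let $Z$ be the starting point and $T=0$.\\[4pt]
{\bf Step 1.} While $Z\notin\mathbb Z$: let $r=\operatorname{dist}(Z,\mathbb Z)$ and simulate the exit from $[Z-r,Z+r]$ by (GRID), after rescaling this interval to $[0,2]$. Add the exit time to $T$ and move $Z$ to the exit point.\\[4pt]
{\bf Step 2.} If $Z\notin\{0,n\}$, run (GRID) on $[0,n]$ from $Z$ and update $(T,Z)$ likewise.\\[4pt]
{\bf Outcome:} the couple $(T,Z)$, expressed in the original scale.
\end{framed}

\begin{thm}\label{thm:main}
Let $\mu$ be measurable with $|\mu|\le M$, and let $x\in(a,b)$. The outcome of (LET) is distributed as $(\tau,X_\tau)$. Its expected cost is at most $C\big(1+M(b-a)\big)$, where $C$ is a numerical constant.
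\end{thm}
\begin{proof}
\emph{Step 1. Algorithm (GRID).} Propositions \ref{prop:rep}, \ref{prop:chain} and \ref{prop:term} give
\[
\E[e^{-uT}1_{\{Z=n\}}]=\E[e^{-u\tau}1_{\{X_\tau=n\}}],\qquad u\ge0.
\]
In particular $Z=0$ has probability $\pi_0=\P(X_\tau=0)>0$. The same propositions apply to the mirror image. They show that each new run of (CHAIN) succeeds with probability $\pi_0$, and that $T$ given $Z=0$ is distributed as $\tau$ given $X_\tau=0$. Hence (GRID) is exact. The mean number of runs of (CHAIN) is $1+\pi_0\cdot\pi_0^{-1}=2$, and there are at most $2n$ calls to (TERM). The expected cost is therefore at most $Cn$.

\emph{Step 2. Algorithm (LET).} In every call to (GRID) the rescaled drift is bounded by $\eps$, so exactness follows from the strong Markov property. In the loop, one endpoint of $[Z-r,Z+r]$ is an integer. Since the scale function has derivative $e^{-2V}$, this endpoint is reached first with probability at least $1/(1+e^{4\eps})\ge1/3$. The loop thus makes at most three calls on average, each of bounded expected cost. The last call costs at most $Cn\le C(1+\Lambda)$ on average.
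\end{proof}

To compare with \cite{HZ}, suppose that $\mu$ is $C^1$ and that $\mu^2+\mu'\le2\gamma_+$ on the whole line. Then $|\mu|\le\sqrt{2\gamma_+}$, since otherwise this Riccati inequality would force $\mu$ to blow up. The factor $\cosh(\sqrt{\gamma_+/2}\,(b-a))$ is then replaced by $1+\sqrt{\gamma_+}\,(b-a)$.

\subsection{Optimality of the cost}
The following bound counts only the queries on the drift; all other operations are free.

\begin{thm}\label{thm:lower}
There are numerical constants $\Lambda_0$ and $c>0$ with the following property. Let $\Lambda\ge\Lambda_0$ and $x=(a+b)/2$. Consider a randomized algorithm whose queries return the values of $V$ and of all its derivatives at a chosen point. Assume that its outcome is within $1/4$ of the law of $\tau$ in total variation, for every $\mu\in C^\infty$ such that $|\mu|\le M$, $|\mu'|\le M^2$ and $\mu^2+\mu'\ge0$. Then, for one of these drifts, the mean number of queries is at least $c\Lambda$.
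\end{thm}
\begin{proof}
We use Le Cam's two-point method. By scaling, let $M=1$, $x=0$ and $b=-a=\Lambda/2$. Put $n=\lfloor b\rfloor$.

\emph{Step 1. A family of drifts.} Fix a nonzero $\chi\in C^\infty_c((0,1))$ with $\int\chi=0$. For $e\in\{0,1\}^n$ define
\[
\varphi(y)=\frac12+\sum_{j=1}^ne_j\,\chi(y-j+1),\qquad\mu=\varphi+\frac{\varphi'}{2\varphi}.
\]
If $\chi$ is small enough in $C^2$, then $\varphi\ge1/3$, $1/4\le\mu\le1$ and $|\mu'|\le1/16$, so all these drifts are admissible. Since $V(y)=\int_a^y\varphi+\frac12\log(2\varphi(y))$ and $\int\chi=0$, the answer to a query depends on at most one of the bits $e_j$.

\emph{Step 2. The exit time reveals $\sum e_j$.} The function $g(y)=\int_0^y1/\varphi$ solves $\frac12g''+\mu g'=1$. Hence $\mathcal M_t=g(X_t)-t$, stopped at $\tau$, is a martingale with $\langle\mathcal M\rangle_t\le9t$. It follows that $\E[\tau]\le g(b)\le3b$ and $\E[\mathcal M_\tau^2]\le27b$. Since $e^{-X_t/2}$ is a supermartingale, $\P(X_\tau=a)\le e^{-b/2}$. On $\{X_\tau=b\}$ we have
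\[
\tau=2b+\eta\sum_{j=1}^ne_j-\mathcal M_\tau,\qquad\eta=\int_0^1\frac{dy}{1/2+\chi(y)}-2,
\]
and $\eta>0$ by strict convexity. Let the $e_j$ be independent Bernoulli variables with parameter $\theta$. By Chebyshev's inequality there is a numerical constant $C_2$ such that, for large $n$ and all $\theta$, the time $\tau$ belongs to
\[
I_\theta=\{t:\ |t-2b-\eta\theta n|\le C_2\sqrt n\}
\]
with probability at least $15/16$.

\emph{Step 3. Information.} Take $\theta_0=1/2$ and $\theta_1=1/2+3C_2/(\eta\sqrt n)$, which is at most $3/4$ for large $n$. The sets $I_{\theta_0}$ and $I_{\theta_1}$ are disjoint. So the outcome falls in $I_{\theta_0}$ with probability at least $11/16$ under $\theta_0$, and at most $5/16$ under $\theta_1$.

Let $\mathcal N$ be the number of queries, and let us reveal the relevant bit at each query. Given the past, a new bit is Bernoulli with parameter $\theta$. By the chain rule, the relative entropy between the two laws of the whole run is at most $C(\theta_1-\theta_0)^2\,\E_{\theta_0}[\mathcal N]$. By Pinsker's inequality it is at least $2(3/8)^2$. Thus $\E_{\theta_0}[\mathcal N]\ge cn$, and the same bound holds for some fixed $e$.
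\end{proof}

\subsection{Modification of the algorithm when the primitive is unknown}
One may hope that $V$ is superfluous, since its increments can be estimated from values of $\mu$. Exact simulation does remain possible without $V$, but it then costs as much as following the path.

\begin{thm}\label{thm:noV}
Fix $a<x<b$ and $M>0$. Consider the algorithms which access the drift only through its point values, and which generate $(\tau,X_\tau)$ exactly for every measurable $\mu$ with $|\mu|\le M$.
\begin{enumerate}
\item[(i)] One of them has expected cost at most $C(1+M^2\E[\tau])$ for every such $\mu$.
\item[(ii)] For each of them and for every such $\mu$, the number $\mathcal N$ of evaluations satisfies
\[
\E[\mathcal N]\ge\big(M^2\E[\tau]-3\big)/23.
\]
\end{enumerate}
\end{thm}
For instance, if $x=(a+b)/2$ and $\mu(y)=-M\operatorname{sgn}(y-x)$, then $M^2\E[\tau]=(e^\Lambda-1-\Lambda)/2$.

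\begin{proof}
\emph{Step 1. Proof of (i).} Algorithm (GRID) uses $V$ only through the weights $v_j$. If $n=2$, we may add a constant to $V$ so that $V(1)=0$. Then $v_1=D_1(0)$ and $v_2=A_2(0)$ are $2\eps$-estimable. We make two changes. In Section \ref{sub:est}, we thin a Poisson process of rate $2$ with an estimator of $v_j/S_j(0)$. In \eqref{eq:ab}, we replace $v_j$ by $1$, and we treat $v_l/s_l$ as a single estimable factor in \eqref{eq:Theta}. Lemma \ref{lem:ratio} and all its consequences remain valid. So the two-cell version of (GRID) runs at bounded expected cost without $V$.

We now replace Step 2 of (LET) by a walk on $\{0,\dots,n\}$, each move of which is the exit from $[Z-1,Z+1]$. Applying It\^o's formula to $(X-Z)^2$ shows that a move lasts at least $1/(1+2\eps)$ on average. The mean number of moves is thus at most $C\E[\tau]/\ell^2$, where $\ell=(b-a)/n$ and $\tau$ is measured in the original scale. Either $n=2$ and there is at most one move, or $\ell\ge\eps/(2M)$. This proves (i).

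\emph{Step 2. A change of drift.} We use an argument in the spirit of the necessary condition of Keane and O'Brien \cite{KO}. By scaling let $M=1$, and assume $\E[\mathcal N]<\infty$. Choose a sign, and cut $[a,b]$ into intervals of length at most $\delta$. Independently on each of them, keep $\mu$ with probability $1/4$, and otherwise replace it by the constant $\pm1$. Call the resulting drift $\mu_\delta$.

Run the algorithm on $\mu$ and on $\mu_\delta$ with the same random input, and let $(T,Z)$ be the outcome of the first run. Given the first run, the two runs coincide with probability at least $4^{-\mathcal N}$. Since the algorithm is exact for each value of $\mu_\delta$, we get, for bounded continuous $f\ge0$,
\[
\E\big[4^{-\mathcal N}f(T,Z)\big]\le\E\big[\E_{\mu_\delta}[f(\tau,X_\tau)]\big].
\]
As $\delta\to0$, the primitive of $\mu_\delta$ converges uniformly, in probability, to that of $\mu^\pm=\frac14\mu\pm\frac34$. The integral form of \eqref{eq:ode} shows that the transforms $\E[e^{-u\tau}1_{\{X_\tau=y\}}]$, $y\in\{a,b\}$, are continuous in $V$ for the uniform norm. So is the law of $(\tau,X_\tau)$, for weak convergence. Therefore
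\begin{equation}\label{eq:change}
\E\big[4^{-\mathcal N}f(T,Z)\big]\le\E_{\mu^\pm}[f(\tau,X_\tau)].
\end{equation}
By monotone convergence, \eqref{eq:change} extends to all continuous $f\ge0$.

\emph{Step 3. Proof of (ii).} Let $D=\min(x-a,b-x)$. Since $\pm\mu^\pm\ge1/2$, the processes $e^{\mp(X_t-x)/2+t/8}$ and $e^{\mp(X_t-x)}$ are supermartingales under the drift $\mu^\pm$.

First choose the sign pointing to the nearest endpoint. Then $\E_{\mu^\pm}[e^{\tau/8}]\le e^{D/2}$. By \eqref{eq:change} and Jensen's inequality,
\[
\E[\tau]=\E[T]\le4D+8\log4\cdot\E[\mathcal N].
\]
Next take $y\in\{a,b\}$ with $\P(Z=y)\ge1/2$, and choose the sign pointing away from $y$. Then $\P_{\mu^\pm}(X_\tau=y)\le e^{-D}$. By \eqref{eq:change} and Jensen's inequality conditionally on $Z=y$, we have $\frac12\,4^{-2\E[\mathcal N]}\le e^{-D}$, that is
\[
D\le\log2+2\log4\cdot\E[\mathcal N].
\]
Altogether $\E[\tau]\le4\log2+16\log4\cdot\E[\mathcal N]\le3+23\,\E[\mathcal N]$.
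\end{proof}

\subsection{Example and comments}
\subsubsection*{The Ornstein--Uhlenbeck process}
As in \cite{HZ}, let $\mu(y)=-\mu_0y$ on $[-a,a]$, with $\mu_0>0$ and $x=0$. Put $\theta=\mu_0a^2$. Then
\[
\E[\tau]=2\int_0^ae^{\mu_0y^2}\int_0^ye^{-\mu_0z^2}dz\,dy\sim\frac{\sqrt\pi}{2\mu_0}\,\frac{e^\theta}{\sqrt\theta}\qquad\text{as }\theta\to\infty.
\]
With the time step $2/\mu_0$ recommended there, (GDET) needs a number of iterations of order $e^\theta/\sqrt\theta$. Here $\Lambda=2\theta$, so the expected cost of (LET) is $O(1+\theta)$.

\subsubsection*{Scope of the results}
A positive Lipschitz diffusion coefficient $\sigma$ is removed by the Lamperti transform, which produces the bounded drift $\mu/\sigma-\sigma'/2$. Theorem \ref{thm:main} then applies, provided that the transform, its inverse, the new drift and its primitive can be evaluated. We do not treat rougher coefficients $\sigma$. Finally, our bounds concern the expected cost up to numerical constants. The constants $\eps$, $c_1$ and $C_1$ can be extracted from the proofs, but we have not optimized them and we make no claim about running times for small $\Lambda$.

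\begin{thebibliography}{99}
\bibitem{BR} A. Beskos and G.O. Roberts, Exact simulation of diffusions. \emph{Ann. Appl. Probab.} 15 (2005) 2422--2444.
\bibitem{BJL} J. Blanchet, J. Jin and H. Liu, Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330 (2026).
\bibitem{BZ} J. Blanchet and F. Zhang, Exact simulation for multivariate It\^o diffusions. arXiv:1706.05124.
\bibitem{DMR} D. Dereudre, S. Mazzonetto and S. Roelly, Exact simulation of Brownian diffusions with drift admitting jumps. arXiv:1605.08275.
\bibitem{Dev} L. Devroye, \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem{EM} P. \'Etor\'e and M. Martinez, Exact simulation for solutions of one-dimensional stochastic differential equations with discontinuous drift. arXiv:1301.3019.
\bibitem{HZ} S. Herrmann and C. Zucca, Exact simulation of first exit times for one-dimensional diffusion processes. \emph{ESAIM: M2AN} 54 (2020) 811--844.
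\bibitem{HZ2} S. Herrmann and C. Zucca, Exact simulation of diffusion first exit times: algorithm acceleration. arXiv:2004.02313.
\bibitem{Hub} M. Huber, Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25 (2016) 577--591.
\bibitem{KO} M.S. Keane and G.L. O'Brien, A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4 (1994) 213--219.
\bibitem{Kent} J.T. Kent, The appearance of a multivariate exponential distribution in sojourn times for birth-death and diffusion processes. In \emph{Probability, Statistics and Analysis}, Cambridge University Press, 1983.
\bibitem{PRT} O. Papaspiliopoulos, G.O. Roberts and K.B. Taylor, Exact sampling of diffusions with a discontinuity in the drift. arXiv:1511.04112.
\bibitem{PY} J. Pitman and M. Yor, A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982) 425--457.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
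\bibitem{SSV} R.L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed. De Gruyter, 2012.
\end{thebibliography}
\end{document}
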